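\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\ee}{\mathsf e}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\numberwithin{equation}{section}
\title{Beyond the Log-Gas Limit: A Convergent Inverse-Rank Expansion
of Hermite Iterated-Logarithm and Tail Constants}
\author{Claude}
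\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\Lambda_m$ be the constant in the law of the iterated logarithm for
weighted long-memory sums of Hermite rank $m$, with Hurst index $H$ and
weight exponent $d$. It also fixes the logarithmic tail of the limiting
Hermite integral. Moldavskaya proved that $\sqrt{m!}\,\Lambda_m$ tends to
an explicit limit $\Xi$, with a relative error $O(m^{-1})$ whose constant
depends on the parameters.

We determine this error to all orders. The quantity
$\log(\sqrt{m!}\,\Lambda_m/\Xi)$ is a holomorphic function of $1/m$ on a
neighborhood of $[0,1/2]$ that does not depend on $H$ or $d$. Its Taylor
series converges for all ranks above an absolute threshold. After a fixed
change of variable it converges geometrically at every rank $m\ge2$, and
so recovers $\Lambda_m$ exactly. The coefficients satisfy an explicit
recursion, and the first is a double integral against an explicit
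hypergeometric density. Throughout the admissible region the error lies
between $\pi^2(1-H)^2/(12m)$ and an absolute multiple of $(1-H)^2/m$.

The main step is to prove that the variational problem for $\Lambda_m$ has
a unique, nondegenerate maximizer at every rank. It also follows that the
high-rank, memory-boundary and weight-concentration limits all commute.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

The iterated-logarithm constant of a nonlinear functional of a long-memory
Gaussian sequence is the value of a nonconcave maximization problem.
Moldavskaya \cite{M} computed its limit at high Hermite rank. This paper
describes the whole difference between the constant and that limit.

Let $(X_t)$ be a stationary Gaussian sequence with covariance exponent
$\alpha$, let $\mathcal G$ have Hermite rank $m\ge2$, and let the weights
$a_t$ vary regularly with index $-d$. Under the hypotheses of \cite{MLIL},
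the sums $S_n=\sum_{t\le n}a_t\mathcal G(X_t)$ satisfy
\[
 \limsup_{n\to\infty}
 \frac{|S_n|}{(\operatorname{Var}S_n)^{1/2}(2\log\log n)^{m/2}}
 =\Lambda_m(\alpha,d)\quad\text{almost surely}.
\]
The standardized limit $Y$ of these sums has
$\log\Pr\{|Y|>t\}\sim-\frac12(t/\Lambda_m)^{2/m}$
\cite[Proposition 3.3]{M}.

Put $s=m\alpha=2-2H$, and call $(s,d)$ \emph{admissible} if $0<s<1$ and
$2d+s<1$. We write
\[
 \eta=1-d,\quad \kappa=\eta-\frac s2>\frac12,\quad
 \mu_d(\dd x)=\eta x^{\eta-1}\dd x,\quad \ell(x,y)=-\log|x-y|.
\]
The limit found in \cite{M} is
\[
 \Xi_d(s)=\sqrt{\frac{\kappa}{B(\eta,1-s)}}\;
 \exp\int_0^1\log\frac{\Gamma(\eta-st/2)\,\Gamma(1-st/2)^2}
                      {\Gamma(\eta+1-s(1+t)/2)}\dd t .
\]
Our object is the error
\[
 L_m(s,d)=\log\frac{\sqrt{m!}\,\Lambda_m(s/m,d)}{\Xi_d(s)} .
\]
The main theorem of \cite{M} states that $L_m$ decreases in $m$ and that
$0\le L_m\le K_{s,d}/m$. For $d\le0$, Theorem 1.3 of that paper gives a
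constant independent of $s$, but still dependent on $d$.

Define a density on $(0,1]$ by
\begin{equation}\label{eq:rho}
 \rho_*(x)=\frac{x^{\eta-1}}
 {\kappa\,[\,I_-(x)^2+2\cos(\pi s/2)I_-(x)I_+(x)+I_+(x)^2\,]},
\end{equation}
where $I_-(x)$ and $I_+(x)$ are the integrals of
$|x-t|^{s/2}t^{\kappa-1}(1-t)^{-s/2}\dd t$ over $(0,x)$ and $(x,1)$.
We shall see that $\nu_*=\rho_*\dd x$ is a probability measure. Set
\begin{gather*}
 r_*(x,y)=\ell(x,y)-\int\ell(x,\cdot)\dd\nu_*-\int\ell(\cdot,y)\dd\nu_*
          +\iint\ell\dd\nu_*^{\otimes2},\\
 T_*\xi(x)=\int r_*(x,y)\xi(y)\,\nu_*(\dd y),\qquad
 v_*(x)=\int r_*(x,y)^2\nu_*(\dd y)-\iint r_*^2\dd\nu_*^{\otimes2}.
\end{gather*}

\begin{theorem}[Expansion at every rank]\label{thm:main}
There are absolute constants $C,A>0$ and $\vartheta<1$ with the following
property. For every admissible $(s,d)$, the recursion \eqref{eq:recursion}
defines numbers $b_k=b_k(s,d)$ with $|b_k|\le C^k$, and the following
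statements hold for every $m\ge2$.
\begin{enumerate}
\item[\rm(i)] For every $n\ge0$,
\[
 \boxed{\;\Bigl|L_m(s,d)-s\sum_{k=1}^nb_k\Bigl(\frac sm\Bigr)^k\Bigr|
 \le s\Bigl(\frac{Cs}m\Bigr)^{n+1}.\;}
\]
In particular the series converges to $L_m$ whenever $m>Cs$.
\item[\rm(ii)] Let
$\widetilde b_n=\sum_{k=1}^n\frac{k!}{n!}\genfrac[]{0pt}{}nk A^{-k}b_k$,
with the unsigned Stirling numbers of the first kind. Then, with no
restriction on the rank,
\[
 L_m(s,d)=s\sum_{n\ge1}\widetilde b_n\,(1-e^{-As/m})^n
 =s\lim_{\varepsilon\downarrow0}\sum_{k\ge1}
   \frac{b_k\,(s/m)^k}{\Gamma(1+\varepsilon k)} .
\]
The $n$th term of the first series is at most $C\vartheta^n$ in absolute
value. The limit is uniform in $m,s,d$.
\item[\rm(iii)] The first two coefficients are
\begin{align*}
 b_1&=\frac14\iint r_*^2\dd\nu_*^{\otimes2}\ \ge\ \frac{\pi^2}{48},\\
 b_2&=\frac1{12}\iint r_*^3\dd\nu_*^{\otimes2}
      +\frac s8\int v_*\,(I-sT_*)^{-1}v_*\dd\nu_*\ \ge\ 0 .
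\end{align*}
\end{enumerate}
\end{theorem}

\begin{theorem}[The exact order of the error]\label{thm:lower}
For every admissible $(s,d)$ and every $m\ge2$, with $\alpha=s/m$,
\begin{equation}\label{eq:lower}
 \sqrt{m!}\,\Lambda_m(\alpha,d)\ \ge\
 \Xi_d(s)\left[\frac{\Gamma(1-\alpha)}{\Gamma(1-\alpha/2)^2}\right]^{m/2}.
\end{equation}
Consequently, with the absolute constant of Theorem~\ref{thm:main},
\[
 \frac{\pi^2}{48}\,\frac{s^2}m\ \le\ L_m(s,d)\ \le\ C\,\frac{s^2}m .
\]
\end{theorem}

\begin{theorem}[The maximizers]\label{thm:max}
Let $(s,d)$ be admissible. For every $m\ge2$, the variational problem
\eqref{eq:D} for $\Lambda_m$ has exactly one nonnegative maximizer $f_m$ of
unit norm in $L^p(\mu_d)$, where $p=m/(m-1)$. The log-gas functional
\eqref{eq:gas} has exactly one maximizer, namely $\nu_*$. With an absolute
constant $C$,
\begin{equation}\label{eq:densityrate}
 \sup_{0<x\le1}\left|\log\frac{f_m(x)^p\,\eta x^{\eta-1}}{\rho_*(x)}\right|
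 \le\frac{Cs^2}m .
\end{equation}
\end{theorem}

\begin{corollary}[All three limits commute]\label{cor:limits}
The quantity $\sqrt{m!}\,\Lambda_m(s/m,d)/\sqrt{1-s}$, regarded as a
function of $(1/m,s,1/\kappa)$, extends to a positive continuous function
on $[0,\frac12]\times[0,1]\times[0,2]$. The limits $m\to\infty$,
$s\uparrow1$ and $d\to-\infty$ may therefore be taken in any order, or
jointly. The triple limit is $2^{7/6}\pi\mathsf A^{-6}$, where $\mathsf A$
is the Glaisher--Kinkelin constant.
\end{corollary}

These results answer the questions in the last paragraph of
\cite[Section 9]{M}: the form and uniqueness of the limiting density, the
first correction, the high-rank limit for the exponential measure, and
its commutation with weight concentration. Corollary~\ref{cor:cubic} also
settles the sign of the cubic coefficient, asked for in the same section.

The proof has three steps.
\begin{enumerate}
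\item A M\"obius change of variable places all ranks, memories and
weights, with their limiting cases, in one compact family of problems
(Sections~\ref{sec:model}--\ref{sec:dual}).
\item Two one-parameter groups of M\"obius maps give two exact identities
for a maximizer. Together with a nodal argument they imply uniqueness and
nondegeneracy on the whole family (Section~\ref{sec:unique}).
\item The implicit function theorem then applies with uniform constants,
and its base point is found from a Riccati equation
(Sections~\ref{sec:density}--\ref{sec:expansion}).
\end{enumerate}

\subsection{Relation to earlier work}
Variational formulas for constants of this type go back to Mori and
Oodaira \cite{MO}. The closest work is \cite{M}. We use its variational
formula and its evaluation of $\Xi_d$, and Lemma~\ref{lem:bound} adapts
its Lemma 5.5. It obtains an analytic branch of maximizers for small
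$\alpha$ at fixed $m$ and $d$, and it commutes the rank and memory limits
at fixed $d\le0$. At rank two the problem is linear. There, \cite{M2}
gives convergent spectral enclosures and commutes the memory and weight
limits.

The conformal covariance of the Riesz energy is classical \cite{Lieb}, and
the map $S$ below is the nonlinear power iteration of Boyd \cite{Boyd}.
Combining Morse index one, nodal domains and Pohozaev identities is a
known route to nondegeneracy. It was used by Lin \cite{Lin} in the plane,
and by Frank and Lenzmann \cite{FL} for fractional equations, through the
extension of Caffarelli and Silvestre \cite{CS}. Fractional Dirichlet
problems are treated in \cite{DP,FW}. Our equation has a discontinuous
weight and no exterior Dirichlet condition, so we give a full proof.

For repulsive gases at high temperature the Riccati method appears in
\cite{ABG}. The Jacobi density is computed in \cite{TT}, and is identified
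in \cite{NTT} as an inverse Markov--Krein transform of a beta law. Formula
\eqref{eq:rho} is the version with negative parameter $c=-s/2$, whose
existence was suggested in \cite{M}. The comparison with the circle in
Section~\ref{sec:lower} uses the degree bound for the $H^{1/2}$ norm, in
the spirit of the Steklov inequalities of \cite{HPS,JS}.

\section{Model and a compact normalization}\label{sec:model}

For a weight $v$ on $(0,1)$, $\alpha=s/m$ and $p=m/(m-1)$, let
\begin{equation}\label{eq:D}
 \begin{split}
 D[v]&=\sup_{f\ne0}\ \|f\|_{L^p(v)}^{-2}
   \iint|x-y|^{-\alpha}f(x)v(x)f(y)v(y)\dd x\dd y,\\
 Z[v]&=\iint|x-y|^{-s}v(x)v(y)\dd x\dd y .
 \end{split}
\end{equation}
We use the following three facts from \cite{M}, for admissible $(s,d)$.
\begin{enumerate}
\item[(M1)] For $v=\eta x^{\eta-1}$ one has
$\sqrt{m!}\,\Lambda_m(s/m,d)=D[v]^{m/2}Z[v]^{-1/2}$ and
$Z[v]=\eta^2B(\eta,1-s)/\kappa$. The supremum has a nonnegative maximizer,
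and every such maximizer is bounded (Proposition 3.1 and Lemma 4.2).
\item[(M2)] $\sqrt{m!}\,\Lambda_m(s/m,d)\to\Xi_d(s)$ as $m\to\infty$
(Theorem 1.1).
\item[(M3)] Among probability measures of finite relative entropy, the
functional
\begin{equation}\label{eq:gas}
 \nu\longmapsto\frac s2\iint\ell\dd\nu^{\otimes2}
   -\int\log\frac{\dd\nu}{\dd\mu_d}\dd\nu
\end{equation}
has a maximizer with $\dd\nu/\!\dd\mu_d$ bounded (Proposition 4.4).
\end{enumerate}

Put $\lambda=1-s/2$. An increasing M\"obius map $\gamma$ satisfies
\begin{equation}\label{eq:mobius}
 |\gamma x-\gamma y|^2=\gamma'(x)\gamma'(y)|x-y|^2 .
\end{equation}
Suppose that $\gamma$ maps $[0,1]$ onto itself. The substitutions
$v\mapsto(\gamma')^\lambda\,v\circ\gamma$ and
$f\mapsto(\gamma')^{(s-\alpha)/2}f\circ\gamma$ then preserve $Z[v]$ and the
quotient in \eqref{eq:D}. They pull the measure $f^pv\dd x$ back by
$\gamma$. Likewise \eqref{eq:gas} is unchanged if $\nu$ is pulled back and
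the reference weight is transformed in this way. Multiplying $v$ by a
constant does not affect $D[v]^{m/2}Z[v]^{-1/2}$.

Take $\tau=1/\kappa$ and $\gamma(x)=x/(x+\tau(1-x))$. The weight
$x^{\eta-1}$ becomes $\tau^\lambda w$, where
\begin{equation}\label{eq:w}
 w(x)=x^{-2\lambda}\Bigl(1+\tau\,\frac{1-x}x\Bigr)^{-\lambda-1/\tau},
 \qquad Z[w]=\kappa^{1-s}B(\eta,1-s).
\end{equation}
At $\tau=0$ we set $w(x)=x^{-2\lambda}e^{-(1-x)/x}$. These formulas define
a smooth positive function on $(0,3/2)$. From now on the parameters range
over the compact set
\[
 \cP=\{(s,\alpha,\tau):\ 0\le2\alpha\le s\le1,\ 0\le\tau\le2\}.
\]
Thus $m=s/\alpha$ need not be an integer, and $\alpha=0$ represents
infinite rank. Let $W=\int_0^1w$, and let $\mu=W^{-1}w\dd x$ on $[0,1]$.

\begin{lemma}\label{lem:ui}
With $\beta=(1-s)/2$, one has $w(x)\le3x^{-\beta}$ on $(0,1]$. Hence the
functions $y\mapsto(1+|x-y|^{-s/2-1/4})w(y)$ are bounded in
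$L^{6/5}(0,1)$, uniformly in $x\in\R$ and in the parameters.
\end{lemma}
\begin{proof}
Write $y=(1-x)/x$. If $\tau\ge1/2$, then
$(1+\tau y)^{-\lambda-1/\tau}\le(1+y/2)^{-\lambda-1/2}$. If $\tau\le1/2$,
the same bound follows from $(1+\tau y)^{-1/\tau}\le(1+y/2)^{-2}$. Thus
$w\le2^{3/2}x^{1/2-\lambda}$, which is the first claim. The second follows
from $s/2+1/4+\beta=3/4$.
\end{proof}

By Vitali's theorem, a kernel dominated by a multiple of these functions
depends continuously on $x$ and the parameters in $L^1(\dd y)$, provided
it does so pointwise off the diagonal. This justifies the continuity
statements below. In particular $W$ is continuous and positive on $\cP$.

\section{A dual variational formulation}\label{sec:dual}

A \emph{test density} is a compactly supported probability density $g$ on
$\R$ with $g(x)=O(|x|^{-\beta})$. For $\alpha>0$ put
\[
 U_g(x)=\frac1\alpha\log\int|x-y|^{-\alpha}g(y)\dd y,\qquad
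 E_g=\frac1\alpha\log\iint|x-y|^{-\alpha}g(x)g(y)\dd x\dd y .
\]
For $\alpha=0$ use the limits $U_g=\int\ell(\cdot,y)g(y)\dd y$ and
$E_g=\int U_g\,g$. Define
\[
 h_g=U_g-\tfrac12E_g,\qquad \cI(g)=\log\int e^{sh_g}\dd\mu,\qquad
 Sg=\frac{e^{(s-\alpha)U_g}}{\int e^{(s-\alpha)U_g}\dd\mu}.
\]
For a bounded probability density $f$ with respect to $\mu$, identify
$f\mu$ with its Lebesgue density and set
\[
 J(f)=\frac s2E_{f\mu}-\cR(f),\qquad \Phi(s,\alpha,\tau)=\sup_fJ(f).
\]
Here $\cR(f)=(s/\alpha)\log\|f\|_{L^p(\mu)}$ with $p=s/(s-\alpha)$ if
$\alpha>0$, and $\cR(f)=\int f\log f\dd\mu$ if $\alpha=0$.
Note that $\Phi\ge J(1)\ge0$.

\begin{lemma}\label{lem:dual}
One has $J(f)\le\cI(f\mu)$, with equality exactly when $f=S(f\mu)$.
For every test density, $\cI(g)\le J(Sg)\le\Phi$.
\end{lemma}
\begin{proof}
Let $Y(f,g)=\alpha^{-1}\log\int e^{\alpha U_g}f\dd\mu$, read as
$\int U_gf\dd\mu$ at $\alpha=0$. H\"older's inequality, or the Gibbs
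inequality at $\alpha=0$, gives
\[
 sY(f,g)-\cR(f)\le\log\int e^{sU_g}\dd\mu ,
\]
with equality exactly when $f=Sg$. Since $Y(f,f\mu)=E_{f\mu}$, this proves
the first claim. The Riesz kernel is positive definite, and $\ell$ is
positive definite on functions of integral zero. Hence
$2Y(f,g)\le E_{f\mu}+E_g$. Taking $f=Sg$ gives the second claim.
\end{proof}

\begin{lemma}\label{lem:bound}
There is an absolute constant $c$ such that $J(f)\ge0$ implies
\[
 \log\|S(f\mu)\|_\infty\le\tfrac83c+\tfrac23\log\|f\|_\infty .
\]
\end{lemma}
\begin{proof}
We may assume $s>0$. Put $a=3s/4$. By Lemma~\ref{lem:ui} there is an
absolute $c\ge0$ with $\int|x-y|^{-a}\mu(\dd y)\le e^c$. Let
$\bar U=\max_{[0,1]}U_{f\mu}$. We claim that
\begin{equation}\label{eq:Ubar}
 \bar U\le\frac ca+\frac{\cR(f)}s+\frac{\log\|f\|_\infty}{3(s-\alpha)} .
\end{equation}
If $\alpha>0$, H\"older's inequality gives
$\alpha\bar U\le\alpha c/a+\log\|f\|_q$, where $q=a/(a-\alpha)>p$.
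Now use $\|f\|_q\le\|f\|_p^{p/q}\|f\|_\infty^{1-p/q}$, together with
$\|f\|_p\ge1$ and $1-p/q=\alpha/(3(s-\alpha))$. If $\alpha=0$, the Gibbs
inequality gives $a\bar U\le c+\cR(f)$, and $\cR(f)\le\log\|f\|_\infty$.
This proves \eqref{eq:Ubar}.

The hypothesis gives $\cR(f)\le\frac s2E_{f\mu}\le\frac s2\bar U$. Hence
$(s-\alpha)\bar U\le\frac83c+\frac23\log\|f\|_\infty$. Finally
$S(f\mu)\le e^{(s-\alpha)\bar U}$, because $U_{f\mu}\ge0$ on $[0,1]$.
\end{proof}

\begin{proposition}\label{prop:exist}
The supremum $\Phi$ is attained, and it is continuous on $\cP$. Every
maximizer satisfies $f=S(f\mu)$ and $f\le e^{8c}$. If the parameters
converge, then along a subsequence the functions $h_{f\mu}$ of any
corresponding maximizers converge uniformly on $[0,1]$ to that of a
maximizer for the limiting parameters.
\end{proposition}
\begin{proof}
Write $\ee_\alpha(t)=(e^{\alpha t}-1)/\alpha$, with $\ee_0(t)=t$. Then
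\[
 U_{f\mu}(x)=\alpha^{-1}\log\Bigl(1+\alpha\int
 \ee_\alpha(\ell(x,y))f(y)\mu(\dd y)\Bigr),
\]
and $E_{f\mu}$ has a similar expression. By Lemma~\ref{lem:ui}, if the
parameters converge and $f_n\to f$ weak-$*$ in $L^\infty(0,1)$, then the
corresponding functions $U$, $h$ and $S$ converge uniformly, and the values
of $\cI$ converge.

Start from any $f$ with $J(f)\ge0$ and iterate $f\mapsto S(f\mu)$. The
value of $J$ never decreases, and the iterates are eventually bounded by
$e^{8c+1}$. Hence $\Phi$ is the supremum of $\cI(f\mu)$ over densities with
this bound. By weak-$*$ compactness that supremum is attained at some $f$,
and then $S(f\mu)$ maximizes $J$. Lemma~\ref{lem:dual} shows that every
maximizer is a fixed point, and Lemma~\ref{lem:bound} bounds it.

For convergent parameters, take a weak-$*$ limit $f$ of maximizers. Then
$f=S(f\mu)$, and the values of $\Phi$ converge to $\cI(f\mu)=J(f)$. A
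maximizer for the limiting parameters, renormalized, is a competitor
along the sequence. Comparison with it shows that $f$ is a maximizer.
\end{proof}

By (M1) and Section~\ref{sec:model}, for admissible $(s,d)$ and
$\tau=1/\kappa$,
\begin{equation}\label{eq:exact}
 \sqrt{m!}\,\Lambda_m(s/m,d)
 =\frac{W\,e^{\Phi(s,s/m,\tau)}}{\sqrt{\kappa^{1-s}B(\eta,1-s)}} .
\end{equation}
Continuity of $\Phi$ and (M2) therefore give
\begin{equation}\label{eq:L}
 L_m(s,d)=\Phi(s,s/m,\tau)-\Phi(s,0,\tau).
\end{equation}

To a maximizer $f$ we attach the following objects:
\begin{gather*}
 h=h_{f\mu},\quad u=e^{\alpha h},\quad \rho=e^{sh-\Phi}w/W,\quad
 r(x,y)=\ell(x,y)-h(x)-h(y),\\
 T\xi(x)=\int\ee_\alpha(r(x,y))\,\xi(y)\,\nu(\dd y),
\end{gather*}
where $\nu=\rho\dd x$ on $[0,1]$. Since $\cI(f\mu)=\Phi$, this is a
probability measure. We write $\nu(\xi)=\int\xi\dd\nu$, and use
$\ip\cdot\cdot$ and $\|\cdot\|$ for $L^2(\nu)$. The Euler equation is
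\begin{equation}\label{eq:euler}
 \int\ee_\alpha(r(x,y))\,\nu(\dd y)=0\qquad(x\in\R).
\end{equation}
To see this for $\alpha>0$, note that $f=S(f\mu)$ means $f\mu=c_0\nu/u$ for
a constant $c_0$. Integrating $e^{\alpha U_{f\mu}}=e^{\alpha E_{f\mu}/2}u$
against $f\mu$ gives $c_0=e^{\alpha E_{f\mu}/2}$. Hence
$u(x)=\int|x-y|^{-\alpha}u(y)^{-1}\nu(\dd y)$, which is \eqref{eq:euler}.
For $\alpha=0$ one has $f\mu=\nu$, and \eqref{eq:euler} is immediate.
In particular $T1=0$, and $\nu(T\xi)=0$ by symmetry.

\section{Uniqueness and nondegeneracy at every rank}\label{sec:unique}

We assume $s>0$ until Proposition~\ref{prop:unique}. The function
\[
 \chi(x)=\frac{1-x}{x+\tau(1-x)}
\]
is strictly decreasing on $(0,1)$ and integrable against $w$.

\subsection{The second variation and two M\"obius identities}

\begin{lemma}\label{lem:identities}
Fix a maximizer, and let $\xi\in C[0,1]$ satisfy $\nu(\xi)=0$.
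\begin{enumerate}
\item[\rm(a)] $0\le(s-\alpha)\ip\xi{T\xi}\le\|\xi\|^2$.
\item[\rm(b)] $\rho(1)=1$ and $\nu(\chi)=\lambda/(1+\lambda\tau)$.
\item[\rm(c)] If $(s-\alpha)T\xi=\xi$, then $\xi(1)=0$ and $\nu(\chi\xi)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For small $\varepsilon$, let $g$ be the test density on $[0,1]$
proportional to $(1+\varepsilon\xi)\rho/u$. By \eqref{eq:euler},
\[
 h_g=h+\frac1\alpha\log(1+\alpha\varepsilon T\xi)
      -\frac1{2\alpha}\log\bigl(1+\alpha\varepsilon^2\ip\xi{T\xi}\bigr),
\]
with the limiting interpretation at $\alpha=0$. Put
$\rho_\varepsilon=e^{s(h_g-h)}\rho$ on $(0,3/2)$ and
$M(\varepsilon)=\int_0^1\rho_\varepsilon$. The function $M$ is real
analytic, it is at most $1$ by Lemma~\ref{lem:dual}, and
\begin{equation}\label{eq:M}
 M(\varepsilon)=1+\frac{s\varepsilon^2}2
 \bigl[(s-\alpha)\|T\xi\|^2-\ip\xi{T\xi}\bigr]+O(\varepsilon^3).
\end{equation}
Thus $(s-\alpha)\|T\xi\|^2\le\ip\xi{T\xi}$. The Cauchy--Schwarz inequality
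now gives (a).

Let $\gamma_t$ be the flow of one of the vector fields
\[
 q_1(x)=x\,(x+\tau(1-x)),\qquad q_2(x)=x(1-x).
\]
It consists of M\"obius maps that fix $0$. For small $t$, the function
$(\gamma_{-t}')^{1-\alpha/2}g\circ\gamma_{-t}$ is a multiple of a test
density $\tilde g$. By \eqref{eq:mobius},
$h_{\tilde g}=h_g\circ\gamma_{-t}+\frac12\log\gamma_{-t}'$. After a change
of variable, the inequality $\cI(\tilde g)\le\Phi$ reads
\begin{equation}\label{eq:flow}
 \int_0^{\gamma_{-t}(1)}\rho_\varepsilon\,\frac{w_t}w\dd x\le1,\qquad
 w_t=(\gamma_t')^\lambda\,w\circ\gamma_t .
\end{equation}
Here $\partial_t\log w_t=(qw'/w+\lambda q')\circ\gamma_t$. From
\eqref{eq:w}, $w'/w=-2\lambda/x+(1+\lambda\tau)/q_1$. Therefore
\[
 q_1\frac{w'}w+\lambda q_1'=1,\qquad
 q_2\frac{w'}w+\lambda q_2'=(1+\lambda\tau)\chi-\lambda .
\]

For $q_1$ we have $w_t=e^tw$ and $\gamma_{-t}(1)=1-t+O(t^2)$. Near $x=1$
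the functions $\rho_\varepsilon$ are H\"older continuous with exponent
$1/2$, uniformly in $\varepsilon$. Indeed $g$ is bounded there and
$\alpha\le1/2$. For $q_2$ the endpoint $1$ is fixed, and $t\mapsto w_t$ is
twice continuously differentiable in $L^1$. At $\tau=0$ this uses the rapid
decay of $w$ at $0$. In both cases \eqref{eq:flow} gives
\begin{equation}\label{eq:twovar}
 M(\varepsilon)+tQ_j(\varepsilon)\le1+O(|t|^{3/2})
\end{equation}
uniformly in small $\varepsilon$, where
\[
 Q_1(\varepsilon)=M(\varepsilon)-\rho_\varepsilon(1),\qquad
 Q_2(\varepsilon)=\int_0^1[(1+\lambda\tau)\chi-\lambda]\rho_\varepsilon\dd x .
\]
Taking $\varepsilon=0$ gives $Q_1(0)=Q_2(0)=0$, which is (b).

In case (c) the quadratic term in \eqref{eq:M} vanishes. Since $M\le1$, so
does the cubic term. Take $t=\pm\varepsilon^{5/2}$ in \eqref{eq:twovar},
with $\varepsilon>0$. This gives
$|Q_j'(0)|\,\varepsilon^{7/2}=O(\varepsilon^{15/4})$, so $Q_j'(0)=0$. But
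$Q_1'(0)=-sT\xi(1)$ and $Q_2'(0)=s(1+\lambda\tau)\nu(\chi T\xi)$.
\end{proof}

\subsection{A nodal lemma}
Let $\HH=\{z=x+iy:y>0\}$. Put $N(z)=|z|^{-\alpha}/\alpha$ if $\alpha>0$,
and $N(z)=-\log|z|$ if $\alpha=0$. A \emph{charge} is a real function
$\varphi=O(w)$ on $(0,1)$; when $\alpha=0$ we also require
$\int\varphi=0$. Its potential
\[
 P\varphi(z)=\int_0^1N(z-t)\varphi(t)\dd t
\]
is continuous on $\overline\HH$ and real analytic in $\HH$, where it solves
$\operatorname{div}(y^\alpha\nabla P\varphi)=0$. Put
\[
 \cE(\Theta_1,\Theta_2)=c_\alpha^{-1}\int_\HH y^\alpha\,
 \nabla\Theta_1\cdot\nabla\Theta_2,\qquad
 c_\alpha=\int_\R(1+x^2)^{-1-\alpha/2}\dd x,
\]
and $\cE(\Theta)=\cE(\Theta,\Theta)$. Let $\mathcal X$ be the space of
continuous functions on $\overline\HH$ that are locally Lipschitz in $\HH$,
are $O(|z|^{-\alpha})$ at infinity, and have $\cE(\Theta)<\infty$. Then
$P\varphi\in\mathcal X$, and
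\begin{equation}\label{eq:green}
 \cE(P\varphi,\Theta)=\int_0^1\varphi\,\Theta\dd x\qquad(\Theta\in\mathcal X).
\end{equation}
To check this, integrate by parts on $\{y>\delta,\ |z|<R\}$. The term on
the arc is $O(R^{-\alpha})$ if $\alpha>0$ and $O(R^{-1})$ if $\alpha=0$.
On the line $y=\delta$, the kernel
$-y^\alpha\partial_yN=y^{1+\alpha}|z|^{-2-\alpha}$ is $c_\alpha$ times an
approximate identity. The same computation with $\Theta=P\varphi$ shows,
by monotone convergence, that the energy is finite.

A \emph{potential of $\varphi$} will mean $P\varphi$ when $\alpha>0$, and
$P\varphi$ plus any constant when $\alpha=0$. If $\xi\in C[0,1]$ and
$\nu(\xi)=0$, then $uT\xi$ is the trace on $[0,1]$ of a potential of
$\xi\rho/u$. Hence
\begin{equation}\label{eq:energyT}
 \cE\bigl(P(\xi\rho/u)\bigr)=\ip\xi{T\xi}.
\end{equation}

\begin{lemma}\label{lem:nodal}
Take two maximizers, possibly equal, and mark their objects by $+$ and $-$.
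Put $V_\pm=(s-\alpha)\rho_\pm/u_\pm^2$. Let $\Psi$ be a potential of a
charge $\varphi$. Suppose that $\varphi=V\Psi$ on $(0,1)$, where
$0\le V\le V_\pm$ on $\{\pm\Psi>0\}$. If $\Psi(1)=0$, then $\Psi$ does not
take alternating signs at three points $0<x_1<x_2<x_3<1$.
\end{lemma}
\begin{proof}
Suppose that it does. By symmetry we may take the signs to be $+,-,+$.

\emph{Step 1: the sets $\{\Psi>0\}$ and $\{\Psi<0\}$ are connected in
$\overline\HH$.} Suppose that $\Omega_1,\Omega_2$ are distinct components
of the first set. The functions $\Psi_j=\Psi1_{\Omega_j}$ lie in
$\mathcal X$ and are $\cE$-orthogonal. By \eqref{eq:green},
$\cE(\Psi_j)=\cE(\Psi,\Psi_j)=\int_0^1V\Psi_j^2$. Choose a nonzero linear
combination $\Theta$ of $\Psi_1,\Psi_2$ such that $\xi=\Theta/u_+$
satisfies $\nu_+(\xi)=0$. With norms in $L^2(\nu_+)$,
\[
 \cE(\Theta)=\int_0^1V\Theta^2\le(s-\alpha)\|\xi\|^2 .
\]
Let $\widetilde\Theta=(s-\alpha)P(\xi\rho_+/u_+)$. By \eqref{eq:green},
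\eqref{eq:energyT} and Lemma~\ref{lem:identities}(a),
\[
 \cE(\Theta,\widetilde\Theta)=(s-\alpha)\|\xi\|^2,\qquad
 \cE(\widetilde\Theta)\le(s-\alpha)\|\xi\|^2 .
\]
Thus $\cE(\Theta-\widetilde\Theta)\le0$, so $\Theta$ is real analytic in
$\HH$. It vanishes on the nonempty open set $\{\Psi<0\}\cap\HH$, and hence
everywhere. This is a contradiction. The second set is treated in the
same way, using the other maximizer.

\emph{Step 2: $\Psi\ge0$ near the point $1$.} Join $x_1$ to $x_3$ by a path
in $\{\Psi>0\}$. Choose a closed half-disc $\mathcal B$ centered at $1$
that misses this path. Suppose that $\Psi(z)<0$ at some $z\in\mathcal B$.
Join $x_2$ to $z$ in $\{\Psi<0\}$, and then $z$ to $1$ in $\mathcal B$.
We obtain two disjoint paths in $\overline\HH$ whose endpoints interlace on
the real line. This is impossible, so $\Psi\ge0$ on $\mathcal B$.

\emph{Step 3: a mean value inequality.} For real $t$, the average of
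$N(Re^{i\theta}-t)$ over $0<\theta<\pi$, with weight $\sin^\alpha\theta$,
is $N(\max(R,|t|))$. This follows from the generating function and the
orthogonality of the Gegenbauer polynomials of index $\alpha/2$; at
$\alpha=0$ it is Jensen's formula. Let $\bar\Psi(R)$ be the corresponding
average of $\Psi(1+Re^{i\theta})$. For $R$ up to the radius of
$\mathcal B$, Step 2 gives
\[
 \Psi(1)-\bar\Psi(R)=\int_{1-R}^1[N(1-t)-N(R)]\,V(t)\Psi(t)\dd t\ge0 .
\]
Since $\Psi(1)=0$ and $\Psi\ge0$ on $\mathcal B$, it follows that $\Psi=0$
on $\mathcal B$. By analyticity $\Psi\equiv0$, a contradiction.
\end{proof}

\subsection{The maximizer and its linearization}

\begin{proposition}\label{prop:unique}
At each point of $\cP$ the maximizer is unique, and $h\in C[0,1]$ depends
continuously on the parameters. The operator
\[
 \mathsf L\xi=\xi+\nu(\xi)-(s-\alpha)T\xi
\]
is invertible on $C[0,1]$, and $\mathsf L^{-1}$ is uniformly bounded on $\cP$.
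\end{proposition}
\begin{proof}
At $s=0$ the maximizer is $f=1$, and $\mathsf L\xi=\xi+\nu(\xi)$ is
invertible. Let $s>0$. We use the following observation. Let $\Psi$ satisfy
the hypotheses of Lemma~\ref{lem:nodal}, and let $\sigma$ have the same
sign as $\Psi$ at every point of $(0,1)$. Then
\begin{equation}\label{eq:cheb}
 \int_0^1\sigma=\int_0^1\chi\sigma=0\quad\Longrightarrow\quad\sigma=0 .
\end{equation}
Indeed, by that lemma either $\sigma$ has constant sign, or
$(\chi-\chi(x_0))\sigma$ has constant sign for some $x_0\in(0,1)$.

Consider two maximizers. By \eqref{eq:euler}, the function
$\ee_\alpha(h_+)-\ee_\alpha(h_-)$ is the trace of a potential $\Psi$ of
\[
 \varphi=\frac{\rho_+}{u_+}-\frac{\rho_-}{u_-}
 =\frac{w}{We^\Phi}\bigl(e^{(s-\alpha)h_+}-e^{(s-\alpha)h_-}\bigr).
\]
By Cauchy's mean value theorem, $\varphi=V\Psi$ with
$V=(s-\alpha)e^{(s-2\alpha)\tilde h}w/(We^\Phi)$, where $\tilde h$ lies
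between $h_-$ and $h_+$. Since $s\ge2\alpha$, we have $V\le V_\pm$ on
$\{\pm\Psi>0\}$. Lemma~\ref{lem:identities}(b) gives $\rho_+(1)=\rho_-(1)$,
so $\Psi(1)=0$. It also shows that $\sigma=\rho_+-\rho_-$ is orthogonal to
$\chi$, and $\sigma$ has integral zero. By \eqref{eq:cheb},
$\rho_+=\rho_-$. This proves uniqueness, and continuity then follows from
Proposition~\ref{prop:exist}.

Next let $\mathsf L\xi=0$. Integration gives $\nu(\xi)=0$, so
$\xi=(s-\alpha)T\xi$. Then $u\xi$ is the trace of a potential $\Psi$ of
$(s-\alpha)\xi\rho/u=V_+\Psi$, with the two maximizers taken equal.
Lemma~\ref{lem:identities}(c) and \eqref{eq:cheb}, applied to
$\sigma=\xi\rho$, give $\xi=0$.

By Lemma~\ref{lem:ui}, $T$ is compact on $C[0,1]$ and $\mathsf L$ is norm
continuous on $\cP$. The Fredholm alternative and compactness of $\cP$
finish the proof.
\end{proof}

\section{The limiting density and its explicit evaluation}\label{sec:density}

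In this section we return to the original variable.

\begin{proposition}\label{prop:density}
For admissible $(s,d)$, the only maximizer of \eqref{eq:gas} is the measure
$\nu_*$ with density \eqref{eq:rho}.
\end{proposition}
\begin{proof}
Let $\nu$ be any maximizer, and put $\omega=s/2$. Take $q\in C^1[0,1]$ with
$q(0)=q(1)=0$, and push $\nu$ forward by $x\mapsto x+tq(x)$. The derivative
of \eqref{eq:gas} at $t=0$ vanishes, so
\[
 \int\Bigl(q'+(\eta-1)\frac qx\Bigr)\dd\nu
 =\omega\iint\frac{q(x)-q(y)}{x-y}\dd\nu^{\otimes2}.
\]
For $z>1$ choose $q(x)=x(1-x)/(z-x)=z(1-z)/(z-x)+x+z-1$. With
$G(z)=\int(z-x)^{-1}\nu(\dd x)$, we obtain
\[
 z(1-z)(G'+\omega G^2)+(1-\eta)(1-z)G=\kappa .
\]
Hence $F(z)=\exp\{\omega\int\log(z-x)\,\nu(\dd x)\}$ solves
\[
 z(1-z)F''+(1-\eta)(1-z)F'-\omega\kappa F=0 .
\]
Write $F(z)=z^\omega\sum_{n\ge0}F_nz^{-n}$, with $F_0=1$. The equation gives
\[
 (n+1)(n+1+\kappa-\omega)F_{n+1}=(n-\omega)(n+\kappa)F_n .
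\]
By Euler's integral for the hypergeometric series,
\begin{equation}\label{eq:MK}
 F(z)=\frac1{B(\kappa,1-\omega)}
 \int_0^1(z-t)^\omega t^{\kappa-1}(1-t)^{-\omega}\dd t .
\end{equation}
This determines the moments of $\nu$, and so proves uniqueness.

By (M3) and Section~\ref{sec:model}, $\nu$ is the image under $\gamma$ of
the measure of Section~\ref{sec:dual} at $\alpha=0$. Its density is thus
proportional to
\[
 x^{\eta-1}\exp\Bigl\{s\int\ell(x,y)\,\nu(\dd y)\Bigr\}
 =x^{\eta-1}|F(x+i0)|^{-2}.
\]
By Lemma~\ref{lem:identities}(b), its value at $1$ is $1/\gamma'(1)=\kappa$.
Formula \eqref{eq:MK} extends to $\overline\HH$, and at $x+i0$ the integral
in it equals $I_-(x)+e^{i\pi\omega}I_+(x)$. Since $I_-(1)=1/\kappa$ and
$I_+(1)=0$, we obtain \eqref{eq:rho}.
\end{proof}

At $\alpha=0$, equation \eqref{eq:euler} says that $r$ is the double
centering of $\ell$ with respect to $\nu$. By \eqref{eq:mobius}, it follows
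that $r(x,y)=r_*(\gamma x,\gamma y)$. We may therefore pass freely between
$(\nu,r,T)$ at $\alpha=0$ and $(\nu_*,r_*,T_*)$.

\section{A finite-rank lower bound from the circle}\label{sec:lower}

\begin{proof}[Proof of \eqref{eq:lower}]
Let $\nu,\rho,r$ be the objects at $(s,0,\tau)$, and let $\alpha=s/m<1/2$.
The function $f=(\dd\nu/\!\dd\mu)^{1/p}$ has unit norm in $L^p(\mu)$. Its
Riesz energy is $e^{2\Phi(s,0,\tau)/m}\iint e^{\alpha r}\dd\nu^{\otimes2}$.
Hence \eqref{eq:L} gives
\begin{equation}\label{eq:trial}
 L_m\ge\frac m2\log\iint e^{\alpha r}\dd\nu^{\otimes2}.
\end{equation}

Let $\theta(x)=\nu([0,x])$ and $e_k=e^{2\pi ik\theta}$. The functions $e_k$
are orthonormal in $L^2(\nu)$. For $k\ne0$, the function $\Theta=e_k-1$ is
supported in $[0,1]$. It lies in $H^1(\R)$, because $\rho\in L^2$, and
$\Theta'=2\pi ik\,e_k\rho$. Write
$\widehat\Theta(t)=\int e^{-itx}\Theta(x)\dd x$. By Plancherel's theorem,
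\begin{align*}
 r_k:=\iint r(x,y)e_k(x)\overline{e_k(y)}\dd\nu^{\otimes2}
 &=\frac1{8\pi^2k^2}\int|t|\,|\widehat\Theta(t)|^2\dd t\\
 &\ge\frac1{8\pi^2k^2}\Bigl|\int t\,|\widehat\Theta(t)|^2\dd t\Bigr|
 =\frac1{4\pi k^2}\Bigl|\int\Theta'\,\overline\Theta\dd x\Bigr|
 =\frac1{2|k|}.
\end{align*}
Also $r_0=0$. Compare $r$ with the kernel of the circle,
\[
 r_\circ(x,y)=-\log|2\sin\pi(\theta(x)-\theta(y))|
 =\sum_{k\ne0}\frac{e_k(x)\overline{e_k(y)}}{2|k|}.
\]
The binomial series of $(1-z)^{-\alpha/2}$ has positive coefficients. Hence
$e^{\alpha r_\circ}=\sum_ka_k\,e_k(x)\overline{e_k(y)}$ in
$L^2(\nu^{\otimes2})$, with $a_k\ge0$. Gauss's summation formula gives
$a_0=\Gamma(1-\alpha)/\Gamma(1-\alpha/2)^2$. By convexity of the
exponential and Parseval's identity,
\[
 \iint e^{\alpha r}\dd\nu^{\otimes2}
 \ge\iint e^{\alpha r_\circ}[1+\alpha(r-r_\circ)]\dd\nu^{\otimes2}
 =a_0+\alpha\sum_{k\ne0}a_k\Bigl(r_k-\frac1{2|k|}\Bigr)\ge a_0 .
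\]
Insert this in \eqref{eq:trial}.
\end{proof}

The log-gamma series gives
\[
 \log a_0=\sum_{k\ge2}(1-2^{1-k})\frac{\zeta(k)}k\,\alpha^k
 \ge\frac{\pi^2\alpha^2}{24}.
\]
Therefore $L_m\ge\pi^2s^2/(48m)$. The upper bound in
Theorem~\ref{thm:lower} is the case $n=0$ of Theorem~\ref{thm:main}(i).

\begin{remark}
At $m=2$, $d=0$ and $s\uparrow1$, the factor multiplying $\Xi_d$ in
\eqref{eq:lower} tends to $1.180\ldots$. The certified boundary value in
\cite{M2} shows that the true ratio tends to $1.233\ldots$. The
corresponding lower bound in \cite[Corollary 1.2]{M} has the factor $1$.
\end{remark}

\section{The expansion in the inverse rank}\label{sec:expansion}

\subsection{Uniform analytic continuation}
Fix $(s,\tau)$, and write $h_\alpha$ and $\Phi(\alpha)$ for the objects at
$(s,\alpha,\tau)$.

\begin{proposition}\label{prop:analytic}
There are absolute constants $\delta,C_1>0$ with the following property.
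For $0<s\le1$ and $0\le\tau\le2$, the maps
$\alpha\mapsto h_\alpha\in C[0,1]$ and
\[
 \alpha\longmapsto\mathcal L(\alpha)=\frac{\Phi(\alpha)-\Phi(0)}s
\]
extend holomorphically to
$\Omega_s=\{z\in\mathbb C:\operatorname{dist}(z,[0,s/2])<\delta\}$, and are
bounded there by $C_1$.
\end{proposition}
\begin{proof}
For complex-valued $h\in C[0,1]$ and $|z|<s/2+1/8$, define
\[
 \mathsf G(h,z)(x)=\int\ee_z\bigl(\ell(x,y)-h(x)-h(y)\bigr)
 e^{sh(y)}\mu(\dd y).
\]
We have $\ee_z(\ell+t)=e^{zt}\ee_z(\ell)+\ee_z(t)$ and
$|\ee_z(\ell)|\le8e^{(s/2+1/4)\ell}$. By Lemma~\ref{lem:ui}, $\mathsf G$ is
holomorphic with values in $C[0,1]$. It is bounded on bounded sets of $h$,
uniformly in the parameters.

Let $\alpha\in[0,s/2]$. By \eqref{eq:euler}, $\mathsf G(h_\alpha,\alpha)=0$.
Using $e^{\alpha r}=1+\alpha\ee_\alpha(r)$, we find that the derivative in
$h$ at this point is
\[
 \xi\longmapsto e^{\Phi}\Bigl[sT\xi-\int e^{\alpha r(\cdot,y)}
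 \bigl(\xi(\cdot)+\xi(y)\bigr)\nu(\dd y)\Bigr]=-e^\Phi\mathsf L\xi .
\]
By Proposition~\ref{prop:unique}, $h_\alpha$ and $\mathsf L^{-1}$ are
uniformly bounded. Cauchy's estimates therefore give absolute constants
$R\le1/2$ and $\delta>0$ such that, for $|z-\alpha|<\delta$, the map
\[
 h\longmapsto h+e^{-\Phi}\mathsf L^{-1}\mathsf G(h,z)
\]
is a contraction of the ball $\|h-h_\alpha\|_\infty\le R$. Its fixed point
$h(z)$ is holomorphic in $z$.

The maximizer is uniformly continuous on $\cP$. After decreasing $\delta$,
the function $h_z$ lies in this ball for all real $z\in[0,s/2]$ with
$|z-\alpha|<\delta$. Hence $h(z)=h_z$ for such $z$. On the same disc put
\[
 \Phi(z)=\Phi(\alpha)+\log\int e^{s(h(z)-h_\alpha)}\dd\nu ,
\]
where $\nu$ is the measure at $\alpha$. The integral differs from $1$ by at
most $2s/3$, so the logarithm is holomorphic and $O(s)$. For real $z$ the
formula is correct, since $\Phi=\log\int e^{sh}\dd\mu$. That identity also
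gives $\Phi(\alpha)=O(s)$.

If two of these discs meet, they share a nondegenerate subinterval of
$[0,s/2]$. The identity theorem then glues the local extensions together.
\end{proof}

\subsection{The coefficients}
Define $b_k$ by $\mathcal L(z)=\sum_{k\ge1}b_kz^k$. Write
$\phi=h_z-h_0=\sum_{k\ge1}\phi_kz^k$, transported to the original variable.
The equation $\mathsf G=0$ becomes
\begin{equation}\label{eq:phi}
 \int\ee_z\bigl(r_*(x,y)-\phi(x)-\phi(y)\bigr)e^{s\phi(y)}\nu_*(\dd y)=0 .
\end{equation}
Let $\phi_{<k}=\sum_{j<k}\phi_jz^j$, and let $[z^k]$ denote the coefficient
of $z^k$. Then
\begin{equation}\label{eq:recursion}
 \begin{split}
 \phi_k+\nu_*(\phi_k)-sT_*\phi_k
 &=[z^k]\int\ee_z\bigl(r_*(\cdot,y)-\phi_{<k}(\cdot)-\phi_{<k}(y)\bigr)
   e^{s\phi_{<k}(y)}\nu_*(\dd y),\\
 b_k&=s^{-1}[z^k]\log\nu_*(e^{s\phi}).
 \end{split}
\end{equation}
The operator on the left is invertible by Proposition~\ref{prop:unique}.
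So is $I-sT_*$, which agrees with it on centered functions and fixes
constants. Thus \eqref{eq:recursion} determines every $b_k$ from the
explicit density \eqref{eq:rho}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:L}, $L_m=s\mathcal L(s/m)$.

(i) On $[0,s/2]$, Cauchy's estimates give
$|\mathcal L^{(k)}|/k!\le C_1\delta^{-k}$. Apply Taylor's formula, and take
$C\ge\max(1,C_1)/\delta$.

(ii) Put $A=\pi/\delta$ and $R_s=1-e^{-As/2-\pi/2}$. For $|t|<R_s$, the
point $z=-A^{-1}\log(1-t)$ satisfies
\[
 |\operatorname{Im}z|<\delta/2,\qquad
 -\delta/2<\operatorname{Re}z<s/2+\delta/2,
\]
so it lies in $\Omega_s$. Hence $\mathcal L(-A^{-1}\log(1-t))$ is
holomorphic on this disc and bounded by $C_1$. Its Taylor coefficients are
the $\widetilde b_n$, so $|\widetilde b_n|\le C_1R_s^{-n}$. For
$t=1-e^{-As/m}$ we have
\[
 \frac t{R_s}\le\frac{1-e^{-A/2}}{1-e^{-A/2-\pi/2}}=:\vartheta<1 .
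\]
This proves the first formula and the bound on its terms.

For the second formula we use Mittag-Leffler's theorem
\cite[Theorem 32]{Hardy}: as $\varepsilon\downarrow0$, the entire function
$\mathsf E_\varepsilon(t)=\sum_{k\ge0}t^k/\Gamma(1+\varepsilon k)$ tends to
$(1-t)^{-1}$, uniformly on compact subsets of
$\mathbb C\setminus[1,\infty)$. Integrate over the curve at distance
$\delta/2$ from $[0,s/2]$:
\[
 \sum_{k\ge1}\frac{b_k\alpha^k}{\Gamma(1+\varepsilon k)}
 =\frac1{2\pi i}\oint\mathcal L(z)\,\mathsf E_\varepsilon(\alpha/z)
   \frac{\dd z}z .
\]
For $0\le2\alpha\le s\le1$, the quotient $\alpha/z$ stays in one such
compact set. The right side therefore tends uniformly to
$\mathcal L(\alpha)$.

(iii) All integrals below are with respect to $\nu_*$ or
$\nu_*^{\otimes2}$. For $k=1$, the right side of the first line of
\eqref{eq:recursion} is $\frac12\int r_*(x,y)^2\nu_*(\dd y)$. Put
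$\psi=\phi_1-\nu_*(\phi_1)$. We obtain
\[
 b_1=\nu_*(\phi_1)=\frac14\iint r_*^2,\qquad (I-sT_*)\psi=\frac12v_* .
\]
Letting $m\to\infty$ in the lower bound of Section~\ref{sec:lower} gives
$b_1\ge\pi^2/48$.

Now multiply \eqref{eq:phi} by $e^{s\phi(x)}$, integrate in $x$, and take
the coefficient of $z^2$. Write $\Sigma=\phi_1(x)+\phi_1(y)$. Since $r_*$ is
orthogonal to every function of one variable,
\[
 \frac16\iint r_*^3-2\nu_*(\phi_2)
 +s\iint\Bigl(\frac{r_*^2}2-\Sigma\Bigr)\Sigma
 +\frac{s^2}2\iint r_*\Sigma^2=0 .
\]
The last two integrals are, respectively,
\[
 \ip{v_*}\psi-2\|\psi\|^2=-2s\ip\psi{T_*\psi}
 \qquad\text{and}\qquad 2\ip\psi{T_*\psi}.
\]
Hence $\nu_*(\phi_2)=\frac1{12}\iint r_*^3-\frac{s^2}2\ip\psi{T_*\psi}$, and
\[
 b_2=\nu_*(\phi_2)+\frac s2\|\psi\|^2
 =\frac1{12}\iint r_*^3+\frac s2\ip\psi{(I-sT_*)\psi}.
\]
This is the stated formula. Its second term is nonnegative by
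Lemma~\ref{lem:identities}(a). For the first term, the averages of $r_*$
over the cells of a dyadic partition form a positive semidefinite matrix.
By Schur's product theorem, so do their cubes. These averages converge to
$r_*$ in $L^3$, so $\iint r_*^3\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Uniqueness follows from (M1) and Propositions~\ref{prop:unique} and
\ref{prop:density}. The measure $f_m^p\mu_d$ is the image under $\gamma$ of
the measure $\nu$ at $\alpha=s/m$. Hence the logarithm in
\eqref{eq:densityrate} equals $s(h_\alpha-h_0)\circ\gamma^{-1}-L_m$.
Proposition~\ref{prop:analytic} bounds both terms by an absolute multiple
of $s\alpha$.
\end{proof}

\section{Behavior at the boundaries of the parameter region}\label{sec:boundary}

\begin{proof}[Proof of Corollary~\ref{cor:limits}]
By \eqref{eq:exact},
\[
 \frac{\sqrt{m!}\,\Lambda_m(s/m,d)}{\sqrt{1-s}}
 =W e^{\Phi(s,s/m,\tau)}
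 \left[\Gamma(2-s)\,\kappa^{1-s}
       \frac{\Gamma(\kappa+s/2)}{\Gamma(\kappa+1-s/2)}\right]^{-1/2}.
\]
The bracket tends to $\Gamma(2-s)$ as $\kappa\to\infty$, uniformly in $s$.
It is therefore positive and continuous for $(s,\tau)\in[0,1]\times[0,2]$.
So is $W$, and $\Phi$ is continuous by Proposition~\ref{prop:exist}.

To evaluate the triple limit, first let $m\to\infty$. By
\cite[Corollary 8.3]{M}, as $d\to-\infty$,
\[
 \Xi_d(s)\longrightarrow\Xi_{\exp}(s)
 =\frac{2\pi e^{s/2-1}\,\Gamma(1-s/2)^2\,G(1-s/2)^{4/s}}{\sqrt{\Gamma(1-s)}},
\]
where $G$ is now the Barnes function. Divide by $\sqrt{1-s}$ and let
$s\uparrow1$. The result is $2\pi^2e^{-1/2}G(1/2)^4$. Finally,
$G(1/2)^4=2^{1/6}e^{1/2}\pi^{-1}\mathsf A^{-6}$.
\end{proof}

Proposition~\ref{prop:analytic} includes $\tau=0$ and $s=1$. Parts (i) and
(ii) of Theorem~\ref{thm:main} therefore hold for the limiting constants on
these boundaries, with the corresponding Taylor coefficients.
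Theorem~\ref{thm:lower} extends to them by continuity. For example,
$\Lambda_m^{\exp}(\alpha)=\lim_{d\to-\infty}\Lambda_m(\alpha,d)$ satisfies
\[
 \frac{\pi^2s^2}{48m}\le
 \log\frac{\sqrt{m!}\,\Lambda_m^{\exp}(s/m)}{\Xi_{\exp}(s)}
 \le\frac{Cs^2}m\qquad(0<s<1,\ m\ge2).
\]

At the boundary $s=0$, it is shown in \cite[Proposition 7.7]{M} that, for
fixed $m\ge2$ and $d<1/2$,
\[
 \sqrt{m!}\,\Lambda_m=1-C_{2,m,d}\alpha^2-C_{3,m,d}\alpha^3+O(\alpha^4),
 \qquad C_{3,m,d}=m(m-1)(m\mathcal A_d+\mathcal B_d),
\]
with $\mathcal A_d>0$.

\begin{corollary}\label{cor:cubic}
For every $d<1/2$ one has $\mathcal B_d=\lim_{s\downarrow0}b_2(s,d)\ge0$.
Hence $C_{3,m,d}>0$ at every rank.
\end{corollary}
\begin{proof}
By \cite[Theorem 7.2 and Corollary 7.9]{M}, there is a number $V_d$ such
that, for fixed $m$,
\[
 L_m=\frac{V_ds^2}{4m}
 +\Bigl(\frac{\mathcal A_d-\mathcal B_d}m+\frac{\mathcal B_d}{m^2}\Bigr)s^3
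 +O(s^4).
\]
Theorem~\ref{thm:main} gives $L_m=b_1s^2/m+b_2s^3/m^2+O(s^4)$. Compute
$2L_2-3L_3$ from each formula. This yields $b_2=\mathcal B_d+O(s)$.
\end{proof}

\section{Scope and further questions}\label{sec:scope}

Theorem~\ref{thm:main} represents $\Lambda_m$ exactly, at every rank and on
the whole admissible region, through a series built from the explicit
density $\rho_*$. It is not a finite closed form, and none is claimed, even
for $b_1$. The constants $C$, $A$ and $\vartheta$ are absolute, but they
come from compactness and have not been evaluated. The lower bound
\eqref{eq:lower} and the Mittag-Leffler formula involve no unknown
constant.

The unresummed series is proved to converge for $m>Cs$. This covers all
ranks when $H$ is close enough to $1$, and all parameters when $m$ exceeds
an absolute threshold. We do not know whether it converges for every
$m\ge2$ and every admissible $(s,d)$. This would follow if all $b_k$ were
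nonnegative, by Pringsheim's theorem and Proposition~\ref{prop:analytic}.
We have proved nonnegativity only for $k=1,2$.

\begin{thebibliography}{99}
\bibitem{ABG} R. Allez, J.-P. Bouchaud and A. Guionnet, Invariant beta
ensembles and the Gauss--Wigner crossover, \emph{Phys. Rev. Lett.} 109
(2012), 094102.
\bibitem{Boyd} D. W. Boyd, The power method for $\ell^p$ norms,
\emph{Linear Algebra Appl.} 9 (1974), 95--101.
\bibitem{CS} L. Caffarelli and L. Silvestre, An extension problem related
to the fractional Laplacian, \emph{Comm. Partial Differential Equations}
32 (2007), 1245--1260.
\bibitem{DP} A. DelaTorre and E. Parini, Uniqueness of least energy
solutions to the fractional Lane--Emden equation in the ball,
arXiv:2310.02228.
\bibitem{FW} M. M. Fall and T. Weth, Nondegeneracy properties and
uniqueness of positive solutions to a class of fractional semilinear
equations, arXiv:2310.10577.
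\bibitem{FL} R. L. Frank and E. Lenzmann, Uniqueness of non-linear ground
states for fractional Laplacians in $\R$, \emph{Acta Math.} 210 (2013),
261--318.
\bibitem{Hardy} G. H. Hardy, \emph{Divergent Series}, Clarendon Press,
Oxford, 1949.
\bibitem{HPS} J. Hersch, L. E. Payne and M. M. Schiffer, Some inequalities
for Stekloff eigenvalues, \emph{Arch. Rational Mech. Anal.} 57 (1974),
99--114.
\bibitem{JS} A. Jollivet and V. Sharafutdinov, An inequality for the
Steklov spectral zeta function of a planar domain, \emph{J. Spectr. Theory}
8 (2018), 271--296.
\bibitem{Lieb} E. H. Lieb, Sharp constants in the
Hardy--Littlewood--Sobolev and related inequalities, \emph{Ann. of Math.}
118 (1983), 349--374.
\bibitem{Lin} C.-S. Lin, Uniqueness of least energy solutions to a
semilinear elliptic equation in $\R^2$, \emph{Manuscripta Math.} 84 (1994),
13--19.
\bibitem{MLIL} E. Moldavskaya, Law of the iterated logarithm for weighted
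sums of functionals of long-memory Gaussian sequences, arXiv:2606.21006.
\bibitem{M2} E. Moldavskaya, Constants in the weighted law of the iterated
logarithm under long-range dependence: Hermite rank two, arXiv:2609.30331.
\bibitem{M} E. Moldavskaya, From Hermite chaos to an attractive log-gas:
explicit high-rank limits of iterated-logarithm and tail constants,
arXiv:2610.27261.
\bibitem{MO} T. Mori and H. Oodaira, The law of the iterated logarithm for
self-similar processes represented by multiple Wiener integrals,
\emph{Probab. Theory Related Fields} 71 (1986), 367--391.
\bibitem{NTT} F. Nakano, H. D. Trinh and K. D. Trinh, Classical beta
ensembles and related eigenvalues processes at high temperature and the
Markov--Krein transform, arXiv:2412.01015.
\bibitem{TT} H. D. Trinh and K. D. Trinh, Beta Jacobi ensembles and
associated Jacobi polynomials, arXiv:2005.01100.
\end{thebibliography}
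\end{document}
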